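\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\swapnumbers
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation and remarks}[theorem]{Notation and Remarks}
\newtheorem{definition and remarks}[theorem]{Definition and Remarks}

\def\P{{\mathbb P}}
\def\K{{\mathbb K}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\QR{\mathsf{QR}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ann}{ann}

\title{On rank $3$ quadratic generators of projected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{rank index, quadric of rank three, linear projection, curve of almost minimal degree}
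\subjclass[2020]{14N05, 14H45, 13D02, 14N07}

\begin{abstract}
Let $\mathcal{C}$ be the projection of a rational normal curve from a point outside its third secant variety. Jung, Moon and Park conjectured that the homogeneous ideal of $\mathcal{C}$ is generated by quadrics of rank $3$. We prove this conjecture, as well as their second conjecture, which concerns centers on the third secant variety.

We then allow both the variety and the center to have any dimension. Let $X$ be a projective variety, $c$ a positive integer, $L$ a sufficiently ample line bundle and $V \subset H^0(X,L)$ a subspace of codimension $c$. We show that the ideal of $X \subset \P(V)$ is generated by quadrics of rank $3$ whenever $V$ separates all subschemes of length $\max\{2c,3\}$. On a smooth curve, length $c+2$ is enough. Both numbers are optimal for every $c$.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

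\noindent The ground field $\K$ is algebraically closed of characteristic zero, and varieties are reduced and irreducible. Let $X$ be a projective variety of dimension $n \geq 1$ and $L$ a line bundle on $X$. A very ample subspace $V \subset H^0(X,L)$ defines an embedding
\begin{equation*}
X \subset \P(V) = \P^r, \quad r = \dim V - 1,
\end{equation*}
whose homogeneous ideal we denote by $I(X,V)$. In the terminology of \cite{HLMP}, a subscheme of $\P^r$ has \textit{property} $\QR(k)$ when its ideal is generated by quadrics of rank at most $k$. The least such $k$ is its \textit{rank index}. No nondegenerate variety lies on a quadric of rank $1$ or $2$, so for such varieties $\QR(3)$ is the strongest of these properties.

Generators of rank $4$ have a long history. They occur for canonical curves \cite{Gre1}, and as $2$-minors of matrices of linear forms for curves of high degree \cite{EKS} and for all sufficiently ample embeddings \cite{SS}. The study of rank $3$ is more recent. Han, Lee, Moon and Park \cite{HLMP} proved $\QR(3)$ for Veronese varieties, and E. Park \cite{PaCurve} proved it for linearly normal curves of genus $g$ and degree at least $4g+4$. The locus of all rank $3$ quadrics through a linearly normal, locally factorial variety is described in \cite{PaRank3}. Agostini and J. Park \cite[Theorem E]{AP} established $\QR(3)$ for every sufficiently ample complete linear series on a projective scheme, as had been conjectured in \cite{HLMP}.

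In all of these results $V = H^0(X,L)$. If $V$ has codimension $c \geq 1$, then $X \subset \P(V)$ is a projection of the linearly normal model from a $(c-1)$-plane, and its equations depend on the position of that plane. The degrees of the equations and their syzygies have been studied by several authors (cf. \cite{KP}, \cite{Pa07}, \cite{CC}, \cite{HP}). Their ranks were considered by Jung, Moon and Park in the first case, that of smooth rational curves of degree $r+1$ in $\P^r$. Let $\widetilde{\mathcal{C}} \subset \P^d$ be the rational normal curve of degree $d$. For $p \in \P^d$, let $\rk(p)$ be the least $k$ such that $p$ lies in the $k$-fold self-join of $\widetilde{\mathcal{C}}$.

\begin{theorem}[\cite{Pa07}, \cite{JMP}]\label{thm:known}
Let $d \geq 5$ and let $\mathcal{C} = \pi_p(\widetilde{\mathcal{C}}) \subset \P^{d-1}$.
\begin{enumerate}
\item[$(1)$] If $\rk(p) \geq 4$, then $I(\mathcal{C})$ is generated by quadrics and the rank index of $\mathcal{C}$ is at most $4$. It is $3$ if, in addition, $p$ is a coordinate point for the monomial parametrization of $\widetilde{\mathcal{C}}$.
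\item[$(2)$] If $\rk(p) = 3$, then $\mathcal{C}$ has a unique trisecant line $\mathbb{L}$, and $I(\mathcal{C} \cup \mathbb{L})$ is generated by $I(\mathcal{C})_2$. The rank index of $\mathcal{C} \cup \mathbb{L}$ is at most $4$, with equality if $\mathcal{C} \cap \mathbb{L}$ is not reduced.
\end{enumerate}
\end{theorem}

They conjectured that the rank index is $3$ in all of the remaining cases \cite[Conjectures 1.2 and 1.4]{JMP}. More recently, Ga{\l}\k{a}zka, Jung and Moon \cite{GJM} found generators which are differences of two products of linear forms for a wider class of rational curves on surface scrolls. Our first result proves both conjectures.

\begin{theorem}\label{thm:main1}
Let $\mathcal{C}$ and $\mathbb{L}$ be as in Theorem \ref{thm:known}.
\begin{enumerate}
\item[$(1)$] If $\rk(p) \geq 4$, then $\mathcal{C}$ has rank index $3$.
\item[$(2)$] If $\rk(p) = 3$, then $\mathcal{C} \cup \mathbb{L}$ has rank index $3$ if and only if $\mathcal{C} \cap \mathbb{L}$ consists of three distinct points.
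\end{enumerate}
\end{theorem}

The proof is given in Section 2.

The main goal of this paper is to extend Theorem \ref{thm:main1}.(1) to all projective varieties and to centers of any dimension. We say that $V$ \textit{separates $k$ points} if $V \rightarrow H^0(L|_\Gamma)$ is surjective for every subscheme $\Gamma \subset X$ of length $k$, reduced or not. This is also called $(k-1)$-very ampleness. As usual, a statement holds for \textit{sufficiently ample} $L$ if there is a line bundle $L_0$ such that it holds whenever $L \otimes L_0^{-1}$ is ample.

\begin{theorem}\label{thm:main2}
Let $X$ be a projective variety and $c$ a positive integer. Put
\begin{equation*}
\kappa = \begin{cases} c+2 & \mbox{if $X$ is a smooth curve,}\\ \max\{2c,3\} & \mbox{otherwise.} \end{cases}
\end{equation*}
If $L$ is sufficiently ample, then $I(X,V)$ is generated by quadrics of rank $3$ for every subspace $V \subset H^0(X,L)$ of codimension $c$ which separates $\kappa$ points.
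\end{theorem}

\begin{remark}
The variety $X$ may have arbitrary singularities. The hypothesis on $V$ says that the center of projection misses the span of every subscheme of length $\kappa$, and in particular it holds for a general center. The bundle $L_0$ depends only on $X$ and $c$, but we do not give an effective bound for it. For this reason Theorem \ref{thm:main1}, which holds in every degree, needs its own proof.
\end{remark}

When the center is a point we obtain a complete answer.

\begin{corollary}\label{cor:point}
Let $L$ be sufficiently ample and let $V \subset H^0(X,L)$ be a very ample subspace of codimension one. Then the following are equivalent:
\begin{enumerate}
\item[$(i)$] $X \subset \P(V)$ has property $\QR(3)$;
\item[$(ii)$] $I(X,V)$ is generated by quadrics;
\item[$(iii)$] no line of $\P(V)$ contains a subscheme of $X$ of length $3$.
\end{enumerate}
\end{corollary}

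It is natural to ask whether $\kappa$ can be lowered, and whether curves really behave differently from other varieties. The next theorem shows that both values of $\kappa$ are best possible.

\begin{theorem}\label{thm:main3}
Let $X$ be a projective variety, $c$ a positive integer and $L$ a sufficiently ample line bundle.
\begin{enumerate}
\item[$(1)$] There is a subspace $V \subset H^0(X,L)$ of codimension $c$ which separates $c+1$ points and for which $I(X,V)$ is not generated by quadrics.
\item[$(2)$] Suppose that $c \geq 2$ and that $X$ is smooth of dimension at least $\binom{c+1}{2}$. Then there is a subspace $V \subset H^0(X,L)$ of codimension $c$ which separates $2c-1$ points and for which $\QR(3)$ fails. If $c \geq 3$, then $I(X,V)$ is nevertheless generated by quadrics.
\end{enumerate}
\end{theorem}

We briefly describe the proof of Theorem \ref{thm:main2}. As in \cite{HLMP} and \cite{PaRank3}, a decomposition $L = A^2 \otimes B$ gives rank $3$ quadrics $(s^2h)(t^2h) - (sth)^2$. The new difficulty is that $s^2h$, $sth$ and $t^2h$ must all lie in $V$. For fixed $s$ and $h$, the allowed sections $t$ form an intersection of $c$ quadrics in a vector space. We prove that this intersection is reduced for suitably general $s$ and $h$, and this is where $\kappa$ enters. It follows that the rank $3$ quadrics span all quadratic relations among those members of $V$ which are divisible by $sh$. A gluing argument then shows that these relations span $I(X,V)_2$ as $s$ and $h$ vary.

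The paper is arranged as follows. Section 2 treats rational curves of almost minimal degree. Section 3 collects uniform properties of linear series of bounded codimension, and Section 4 contains the gluing argument. Theorem \ref{thm:main2} and Corollary \ref{cor:point} are proved in Section 5. The two examples of Section 6 prove Theorem \ref{thm:main3}.

\section{Rational curves of almost minimal degree}

\noindent In this section we prove Theorem \ref{thm:main1}. We first fix notation which is used for arbitrary $X$ throughout the paper.

\begin{notation and remarks}\label{nr:basic}
We write $H^0(L)$ for $H^0(X,L)$, and we often omit the sign $\otimes$ between line bundles. Let $V \subset H^0(L)$ be a subspace. Its annihilator in $H^0(L)^*$ is always denoted by $\Lambda$.

\noindent $(1)$ For $u,v \in V$ we write $u \cdot v$ for the product in $S^2V$ and $uv$ for the product in $H^0(L^2)$. Let $I_2(V)$ be the kernel of $S^2V \rightarrow H^0(L^2)$. We call $V$ \textit{$2$-normal} if this map is surjective. Let $W_3(V) \subset I_2(V)$ be the span of the elements of rank at most $3$.

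\noindent $(2)$ (cf. \cite[Section 2]{HLMP}) If $L = A^2B$, $s,t \in H^0(A)$ and $h \in H^0(B)$, put
\begin{equation*}
Q(s,t,h) = (s^2h) \cdot (t^2h) - (sth) \cdot (sth).
\end{equation*}
This quadric belongs to $W_3(V)$ whenever $s^2h$, $sth$ and $t^2h$ lie in $V$.

\noindent $(3)$ Let $f$ be a nonzero section of a line bundle $N$. For $\lambda \in H^0(L)^*$ define $f\lambda \in H^0(LN^{-1})^*$ by $(f\lambda)(u) = \lambda(fu)$. Put
\begin{equation*}
V:f = \{ u \in H^0(LN^{-1}) \mid fu \in V \} \quad \mbox{and} \quad V_f = f(V:f) \subset V.
\end{equation*}
The annihilator of $V:f$ is $f\Lambda$. Hence $V:f$ and $V$ have the same codimension if and only if $V + fH^0(LN^{-1}) = H^0(L)$. The map
\begin{equation*}
\delta_f : S^2(V:f) \rightarrow S^2V, \quad u \cdot v \mapsto (fu) \cdot (fv),
\end{equation*}
is injective and preserves ranks. It sends $I_2(V:f)$ into $I_2(V)$ and $W_3(V:f)$ into $W_3(V)$. For Veronese varieties these maps appear in \cite[Section 3]{HLMP}.

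\noindent $(4)$ For a finite subscheme $\Gamma \subset X$, let $\langle \Gamma \rangle \subset H^0(L)^*$ be the annihilator of $H^0(\I_\Gamma \otimes L)$. In particular $\langle \emptyset \rangle = 0$. The line bundle will always be clear from the context. The \textit{rank} $\rk(\lambda)$ of $\lambda \in H^0(L)^*$, also known as its cactus rank, is the least length of a subscheme $\Gamma$ with $\lambda \in \langle \Gamma \rangle$.
\end{notation and remarks}

For the rest of this section $X = \P^1$, and $R_d$ is the space of binary forms of degree $d$. A point $p \in \P^d$ is given by a nonzero $\lambda \in R_d^*$, and $\pi_p(\widetilde{\mathcal{C}})$ is defined by $V = \ker \lambda$. By Sylvester's theorem, the forms $g$ with $g\lambda = 0$ constitute an ideal generated by two coprime forms $g_1, g_2$ of degrees
\begin{equation*}
d_1 \leq d_2, \quad d_1 + d_2 = d+2,
\end{equation*}
and $\rk(p) = \rk(\lambda) = d_1$ (cf. \cite[Section 1.3]{IK} and \cite[Section 2]{JMP}). We call $\lambda$ \textit{admissible} if $d \geq 5$ and either $d_1 \geq 4$, or $d_1 = 3$ and $g_1$ has three distinct roots.

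\begin{theorem}\label{thm:admissible}
If $\lambda$ is admissible and $V = \ker \lambda$, then $I_2(V) = W_3(V)$.
\end{theorem}

The proof is by induction on $d$. We need three lemmas.

\begin{lemma}\label{lem:P1 normal}
If $\rk(\lambda) \geq 3$, then $V$ is $2$-normal.
\end{lemma}

\begin{proof}
Suppose that a nonzero $\mu \in R_{2d}^*$ kills $uv$ for all $u,v \in V$. Then the symmetric form $\mu(uv)$ on $R_d$ is equal to $\lambda(u)\alpha(v) + \alpha(u)\lambda(v)$ for some nonzero $\alpha \in R_d^*$. So this form has rank at most $2$, and $\lambda = u\mu$ for some $u \in R_d$. By Sylvester's theorem applied to $\mu$, the rank of the form is $\rk(\mu)$. Hence $g\mu = 0$ for some nonzero $g \in R_2$. Then $g\lambda = 0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:P1 general}
Let $d \geq 5$ and let $\ell \in R_1$ be general.
\begin{enumerate}
\item[$(1)$] If $\rk(\lambda) \geq 3$, then $\rk(\ell\lambda) \geq 3$.
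\item[$(2)$] If $d \geq 6$ and $\lambda$ is admissible, then $\ell\lambda$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
A form $g$ kills $\ell\lambda$ if and only if $\ell g \in (g_1,g_2)$. Suppose first that $d_1 < d_2$, and let $\ell$ not divide $g_1$. Then $g_1$ kills $\ell\lambda$ and no nonzero form of smaller degree does. Both assertions follow.

Now suppose that $d_1 = d_2$, so that $d_1 \geq 4$. Let $g$ be the member of the pencil $\langle g_1,g_2 \rangle$ which is divisible by $\ell$. Then $g/\ell$ kills $\ell\lambda$ and no nonzero form of smaller degree does. Thus $\rk(\ell\lambda) = d_1 - 1 \geq 3$. The pencil is base point free, so only finitely many of its members have a multiple root. Hence $g/\ell$ has distinct roots for general $\ell$.
\end{proof}

\begin{lemma}\label{lem:P1 gluing}
Let $d \geq 6$ and $\rk(\lambda) \geq 3$. For general $x_1,x_2,x_3 \in R_1$,
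\begin{equation*}
I_2(V) = \sum_{i=1}^3 \delta_{x_i} I_2(V:x_i).
\end{equation*}
\end{lemma}

\begin{proof}
The condition $\rk(\ell\ell'\lambda) \geq 3$ is open in $(\ell,\ell')$, and it is satisfied by some pair by Lemma \ref{lem:P1 general}.(1) applied twice. So we may assume that $\rk(x_ix_j\lambda) \geq 3$ for $i \neq j$. Then $V:x_ix_j$ is $2$-normal by Lemma \ref{lem:P1 normal}, and $x_1x_2x_3\lambda \neq 0$. The latter shows that the three hyperplanes $V_{x_i}$ of $V$ meet in codimension $3$. Choose a basis of $V$ such that $V_{x_i}$ is spanned by all basis vectors except the $i$th. A quadratic monomial involves at most two basis vectors, so $S^2V = \sum_i S^2V_{x_i}$.

Let $Q \in I_2(V)$ and write $Q = Q_1+Q_2+Q_3$ with $Q_i \in S^2V_{x_i}$. The images $F_i \in x_i^2R_{2d-2}$ of the $Q_i$ have sum zero. Since $H^1(\O_{\P^1}(2d-6)) = 0$, the Koszul complex of $x_1^2,x_2^2,x_3^2$ on $\P^1$ shows that
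\begin{equation*}
F_i = \sum_{j \neq i} F_{ij} \quad \mbox{with} \quad F_{ij} = -F_{ji} \in x_i^2x_j^2R_{2d-4}.
\end{equation*}
By $2$-normality the $F_{ij}$ lift to elements $Q_{ij} = -Q_{ji}$ of $S^2V_{x_ix_j}$. Then $Q_i - \sum_{j \neq i} Q_{ij}$ lies in $\delta_{x_i}I_2(V:x_i)$, and these three quadrics add up to $Q$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{thm:admissible}.} By Lemma \ref{lem:P1 general}.(2) and Lemma \ref{lem:P1 gluing}, it is enough to treat $d=5$. Then $d_1 = 3$, and $\dim I_2(V) = 15-11 = 4$ by Lemma \ref{lem:P1 normal}. Write $g = g_1 = \ell_1\ell_2\ell_3$, and let $P_i \in \K^2$ be a nonzero root of $\ell_i$. Since $\lambda$ kills $gR_2$ and has rank $3$,
\begin{equation*}
\lambda(u) = a_1u(P_1) + a_2u(P_2) + a_3u(P_3) \quad \mbox{with} \quad a_1a_2a_3 \neq 0.
\end{equation*}
The forms $e_i = g/\ell_i$ are a basis of $R_2$, and $e_i(P_j) \neq 0$ exactly when $i=j$. For each $k \in \{1,2,3\}$, let $i<j$ be the other two indices and put $t_k = e_i + \theta_ke_j$, where $\theta_k$ solves
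\begin{equation*}
a_ie_i(P_i)^2\ell_k(P_i) + \theta_k^2\, a_je_j(P_j)^2\ell_k(P_j) = 0.
\end{equation*}
Then $t_k^2\ell_k$ lies in $V$. It does not lie in $U := gR_2 \subset V$, because it does not vanish at $P_i$. So
\begin{equation*}
Q_k := Q(e_k,t_k,\ell_k) = (ge_k) \cdot (t_k^2\ell_k) - (gt_k) \cdot (gt_k)
\end{equation*}
belongs to $W_3(V)$. Its class in $(U \cdot V)/S^2U = U \otimes (V/U)$ is $ge_k \otimes \overline{t_k^2\ell_k}$, and these three classes are linearly independent. Finally $Q(\ell_1,\ell_2,g)$ is a nonzero element of $W_3(V) \cap S^2U$. Therefore $\dim W_3(V) = 4$. \qed \\

\noindent {\bf Proof of Theorem \ref{thm:main1}.} Part (1) follows from Theorem \ref{thm:admissible}, since $I(\mathcal{C})$ is generated by $I_2(V)$ by Theorem \ref{thm:known}.(1). Suppose that $\rk(p) = 3$. The subspace $g_1R_{d-3}$ has codimension $2$ in $V$. So it defines a line which meets $\mathcal{C}$ exactly in the scheme $\{g_1 = 0\}$, and this line must be $\mathbb{L}$. Hence $\mathcal{C} \cap \mathbb{L}$ consists of three distinct points if and only if $\lambda$ is admissible. Now (2) follows from Theorem \ref{thm:admissible} and Theorem \ref{thm:known}.(2). \qed

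\section{Linear series of bounded codimension}

\noindent From now on $X$ is any projective variety of dimension $n \geq 1$. We fix a very ample line bundle $\O_X(1)$, to which Castelnuovo--Mumford regularity refers, and an integer $\rho \geq 1$ such that $\O_X$ is $\rho$-regular. In each statement below, the phrase ``$L$ is sufficiently ample'' means that $L(-m)$ is nef, where $m$ depends only on $(X,\O_X(1))$ and on the integers $c$, $k$, $e$ in that statement. This agrees with the definition in the introduction, and the condition is preserved under tensoring with a nef line bundle. The integer $m$ never depends on a subspace, a sheaf or another line bundle.

For a subspace $V \subset H^0(L)$, let $M_V$ be the kernel of $V \otimes \O_X \rightarrow L$. The resolution used in the next proof is standard (cf. \cite[Section 3]{Ar}).

\begin{lemma}\label{lem:uniform}
Let $e$ and $k$ be nonnegative integers.
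\begin{enumerate}
\item[$(1)$] Let $\mathcal{F}$ and $\mathcal{G}$ be $e$-regular sheaves, with $\mathcal{G}$ locally free. If $L$ is sufficiently ample, then $\mathcal{F} \otimes L$ and $\mathcal{F} \otimes \mathcal{G} \otimes L$ have no higher cohomology.
\item[$(2)$] If $\mathcal{F}$ is $e$-regular, then the regularity of the kernel of any morphism $\varphi : \mathcal{F} \rightarrow \O_X^{\oplus k}$ is bounded in terms of $e$ and $k$.
\item[$(3)$] If $L$ is sufficiently ample and $V \subset H^0(L)$ has codimension at most $k$, then the regularity of $M_V$ is bounded in terms of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ The map $H^0(\mathcal{F}(e)) \otimes \O_X(-e) \rightarrow \mathcal{F}$ is surjective, and it is surjective on sections in all degrees $\geq e$. By the long exact sequence its kernel is $(e+\rho)$-regular. Iterating, we obtain a resolution of $\mathcal{F}$ whose $i$th term is a sum of copies of $\O_X(-e-i\rho)$. Thus $\mathcal{F} \otimes \mathcal{G} \otimes L$ has no higher cohomology provided that $\mathcal{G} \otimes L(-e-i\rho)$ has none for $0 \leq i \leq n$. With $\O_X$ in place of $\mathcal{G}$, this condition holds by Fujita's vanishing theorem \cite[Theorem 1.4.35]{La}, and we get the first assertion. The first assertion, applied to $\mathcal{G}$, then gives the second.

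\noindent $(2)$ Let $U \subset H^0(\O_X(e))^{\oplus k}$ be the image of $H^0(\mathcal{F}(e))$. Then $\im\varphi$ is the image of $U \otimes \O_X(-e) \rightarrow \O_X^{\oplus k}$. The possible $U$ are parametrized by finitely many Grassmannians. After stratifying these so that the universal cokernel is flat, we see that the kernels of the maps $U \otimes \O_X(-e) \rightarrow \O_X^{\oplus k}$ form a bounded family. Hence, for all $j$ beyond a bound depending on $e$ and $k$, the sheaf $(\im\varphi)(j)$ has no higher cohomology and its sections come from $U \otimes H^0(\O_X(j-e))$. In particular they come from $H^0(\mathcal{F}(j))$. So $(\ker\varphi)(j)$ has no higher cohomology for these $j$.

\noindent $(3)$ The bundle $L$ is $0$-regular, so $M_{H^0(L)}$ is $\rho$-regular by the proof of (1). Now apply (2) to the map $M_{H^0(L)} \rightarrow (H^0(L)/V) \otimes \O_X$, whose kernel is $M_V$.
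\end{proof}

\begin{remark}\label{rmk:finite}
$(1)$ If $\Gamma$ has length at most $k$, then $\I_\Gamma$ is $\max\{k,\rho\}$-regular. So for sufficiently ample $L$ the sheaf $\I_\Gamma \otimes L$ has no higher cohomology, and $\langle \Gamma \rangle = H^0(L|_\Gamma)^*$. Applying this vanishing to $\Gamma \cup \Gamma'$, we get
\begin{equation}\label{eq:spans}
\langle \Gamma \rangle \cap \langle \Gamma' \rangle = \langle \Gamma \cap \Gamma' \rangle
\end{equation}
for subschemes of bounded length. The image $V|_\Gamma$ of $V$ in $H^0(L|_\Gamma)$ has annihilator $\Lambda \cap \langle \Gamma \rangle$. Therefore $V$ separates $k$ points if and only if $\rk(\lambda) > k$ for all nonzero $\lambda \in \Lambda$.

\noindent $(2)$ Let $f_0,\ldots,f_n \in H^0(N)$ have no common zero, and let $\mathcal{F}$ be a coherent sheaf such that $\mathcal{F} \otimes N^{-i}$ has no higher cohomology for $0 \leq i \leq n+1$. The Koszul complex of the $f_i$ is locally split, so it remains exact after tensoring with $\mathcal{F}$. Hence the sequence
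\begin{equation*}
\bigoplus_{i<j} H^0(\mathcal{F} \otimes N^{-2}) \rightarrow \bigoplus_i H^0(\mathcal{F} \otimes N^{-1}) \rightarrow H^0(\mathcal{F}) \rightarrow 0
\end{equation*}
is exact.
\end{remark}

The following lemma is a form of the determinantal description of cactus varieties in \cite{BB} and \cite{BBF}. We include a proof of the version that we need.

\begin{lemma}\label{lem:low rank}
Let $A$ be sufficiently ample and $\mu \in H^0(A^2)^*$. If the symmetric form $\mu(uv)$ on $H^0(A)$ has rank at most $k$, then $\rk(\mu) \leq k$.
\end{lemma}

\begin{proof}
Let $U \subset H^0(A)$ be the kernel of the form and $\Gamma$ the base scheme of $U$. Since $H^0(A)$ separates $k+1$ points and $U$ has codimension at most $k$, the scheme $\Gamma$ has no subscheme of length $k+1$. So it is finite of length at most $k$. By Lemma \ref{lem:uniform} we have $H^1(M_U \otimes A) = 0$, and hence $U \otimes H^0(A) \rightarrow H^0(\I_\Gamma \otimes A^2)$ is surjective. Thus $\mu \in \langle \Gamma \rangle$.
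\end{proof}

\begin{lemma}\label{lem:normal}
Let $L$ be sufficiently ample. If $V \subset H^0(L)$ has codimension $c$ and separates $c+1$ points, then $V$ is $2$-normal.
\end{lemma}

\begin{proof}
Suppose that a nonzero $\mu \in H^0(L^2)^*$ kills $uv$ for all $u,v \in V$. Then the form $\mu(uv)$ on $H^0(L)$ has rank at most $2c$, and so $z := \rk(\mu) \leq 2c$ by Lemma \ref{lem:low rank}. Choose $\Gamma$ of length $z$ with $\mu \in \langle \Gamma \rangle$, and trivialize $L$ on $\Gamma$. The kernel of the form $\mu(uv)$ on $H^0(\O_\Gamma)$ is an ideal on which $\mu$ vanishes, so it is zero by the minimality of $z$. The subspace $V|_\Gamma$ is isotropic, and hence $\dim V|_\Gamma \leq z/2$. On the other hand $\dim V|_\Gamma \geq \min\{z,c+1\} > z/2$, a contradiction.
\end{proof}

The last result of this section reduces Theorem \ref{thm:main2} to a statement about $I_2(V)$. It relies on Green's Linear Syzygy Theorem (\cite{Gre2}, see also \cite[Theorem 7.1]{E}), which we use in the following form. Let $V \otimes G_0 \rightarrow G_1$ be a linear map of finite dimensional vector spaces, and let $\mathfrak{A}$ be the affine cone of decomposable tensors in its kernel. If the Koszul differential $\bigwedge^pV \otimes G_0 \rightarrow \bigwedge^{p-1}V \otimes G_1$ is not injective, then
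\begin{equation}\label{eq:Green}
p \leq \max\{\dim G_0 - 1,\ \dim \mathfrak{A}\}.
\end{equation}

\begin{proposition}\label{prop:quadrics}
Let $L$ be sufficiently ample. If $V \subset H^0(L)$ has codimension $c \geq 1$ and separates $c+2$ points, then $I(X,V)$ is generated by $I_2(V)$.
\end{proposition}

\begin{proof}
Put $M = M_V$, and let $T$ be the homogeneous coordinate ring of $X \subset \P(V)$. By Lemma \ref{lem:uniform}, the bundle $M$ and the direct summand $\bigwedge^2M$ of $M \otimes M$ have regularity bounded in terms of $c$. Hence $H^1(M \otimes L^q) = H^1(\bigwedge^2M \otimes L^q) = 0$ for $q \geq 1$. The first vanishing and Lemma \ref{lem:normal} give $T_q = H^0(L^q)$ for $q \geq 2$.

The minimal generators of $I(X,V)$ of degree $q+1$ are counted by the homology of
\begin{equation*}
\textstyle\bigwedge^2V \otimes T_{q-1} \rightarrow V \otimes T_q \rightarrow T_{q+1}.
\end{equation*}
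For $q \geq 2$ the space of cycles is $H^0(M \otimes L^q)$. By the second vanishing and the sequence $0 \rightarrow \bigwedge^2M \rightarrow \bigwedge^2V \otimes \O_X \rightarrow M \otimes L \rightarrow 0$, this space is the quotient of $\bigwedge^2V \otimes H^0(L^{q-1})$ by $H^0(\bigwedge^2M \otimes L^{q-1})$. So the homology vanishes for $q \geq 3$. For $q=2$ we have to show that
\begin{equation*}
\textstyle H^0(\bigwedge^2M \otimes L) + \bigwedge^2V \otimes V = \bigwedge^2V \otimes H^0(L).
\end{equation*}
Suppose that a nonzero functional kills the left hand side. It is of the form $(u \wedge v) \otimes w \mapsto \omega(u,v)(w)$ for a nonzero linear map $\omega : \bigwedge^2V \rightarrow \Lambda$. Let $\varphi : \bigwedge^2M \rightarrow \Lambda \otimes \O_X$ be the restriction of $\omega$, and let $\mathcal{G}$ be its cokernel. By Lemma \ref{lem:uniform} we have $H^1(\ker\varphi \otimes L) = 0$. Hence the evaluation map $\Lambda \otimes H^0(L) \rightarrow \K$ kills $H^0(\im\varphi \otimes L)$.

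For a nonzero $\lambda \in \Lambda$, let $\Gamma_\lambda \subset X$ be the subscheme defined by the annihilator of the image of $\lambda \otimes 1$ in $\mathcal{G}$. If $w \in H^0(L)$ vanishes on $\Gamma_\lambda$, then $\lambda \otimes w \in H^0(\im\varphi \otimes L)$, and so $\lambda(w) = 0$. Since $\rk(\lambda) > c+2$, it follows that $\Gamma_\lambda$ contains a subscheme of length $c+2$.

Now take $G_0 = \Lambda$ and $G_1 = H^0(\mathcal{G} \otimes L)$. The tensor $v \otimes \lambda$ maps to zero in $G_1$ if and only if $v$ vanishes on $\Gamma_\lambda$, and this imposes at least $c+2$ conditions on $v \in V$. Thus
\begin{equation*}
\dim \mathfrak{A} \leq (c-1) + (\dim V - c - 2) = \dim V - 3.
\end{equation*}
For $u,v,w \in V$, the element $(v \wedge w) \otimes u + (w \wedge u) \otimes v + (u \wedge v) \otimes w$ lies in $H^0(\bigwedge^2M \otimes L)$. Therefore
\begin{equation*}
u \otimes \omega(v,w) + v \otimes \omega(w,u) + w \otimes \omega(u,v)
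\end{equation*}
maps to zero in $G_1$. Put $p = \dim V - 2$. Under $\bigwedge^2V^* \cong \bigwedge^pV$, this says that $\omega$ is in the kernel of the Koszul differential. Since $p \geq c$, we get a contradiction with (\ref{eq:Green}).
\end{proof}

\section{Reduction from $V$ to $V:f$}

\noindent Throughout this section $V \subset H^0(L)$ has codimension $c \geq 1$, and we put
\begin{equation*}
k = 4c^2 \quad \mbox{and} \quad a = 4(n+1)c.
\end{equation*}
Our aim is to prove analogues of Lemma \ref{lem:P1 general} and Lemma \ref{lem:P1 gluing} on an arbitrary variety.

\begin{definition and remarks}\label{def:faithful}
A nonzero section $f \in H^0(N)$ is \textit{faithful for} $V$ if, for every $\lambda \in \Lambda$ and every subscheme $\Gamma$ of length at most $k$,
\begin{equation*}
f\lambda \in \langle \Gamma \rangle \quad \mbox{implies} \quad \lambda \in \langle \Gamma \rangle.
\end{equation*}

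\noindent $(1)$ Let $f$ be faithful. Taking $\Gamma = \emptyset$, we see that $V:f$ has codimension $c$. If $V$ separates $c+1$ points and $LN^{-1}$ is sufficiently ample, then $V:f$ separates $c+1$ points.

\noindent $(2)$ Every factor of a faithful section is faithful. If $f$ is faithful for $V$ and $f'$ is faithful for $V:f$, then $ff'$ is faithful for $V$.

\noindent $(3)$ Let $f$ be faithful, and let $\lambda \in \Lambda \cap \langle \Gamma \rangle$ where $\Gamma$ has length $\rk(\lambda) \leq k$. Then $f$ vanishes at no point of $\Gamma$. Indeed, the annihilator of $f$ in $\O_\Gamma$ defines a subscheme $\Gamma' \subset \Gamma$ with $f\lambda \in \langle \Gamma' \rangle$. So $\lambda \in \langle \Gamma' \rangle$, and hence $\Gamma' = \Gamma$.
\end{definition and remarks}

\begin{proposition}\label{prop:faithful}
Let $T$ be an irreducible variety and $t \mapsto f_t$ a morphism from $T$ to $H^0(N)$ such that the sections $f_t$ have no common zero. If $LN^{-(n+1)c}$ is sufficiently ample, then $f_t$ is faithful for $V$ for general $t \in T$.
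\end{proposition}

\begin{proof}
Since $N$ is nef, $LN^{-i}$ is sufficiently ample for all $i \leq (n+1)c$. Put $k' = (n+1)ck$, and let $\Lambda_1 \subset \Lambda$ be the span of the elements of rank at most $k'$. Then $\Lambda_1 \subset \langle Z \rangle$ for a subscheme $Z$ of length at most $ck'$.

We claim that, for general $t$, every $\lambda \in \Lambda$ with $\rk(f_t\lambda) \leq k$ lies in $\Lambda_1$. Otherwise there is a dense subset $T' \subset T$, and for each $t \in T'$ there are $\lambda_t \in \Lambda \setminus \Lambda_1$ and $\Gamma_t$ of length at most $k$ with $f_t\lambda_t \in \langle \Gamma_t \rangle$. For a nonempty open subset $T^\circ \subset T$, consider the span of $\{\lambda_t \mid t \in T' \cap T^\circ\}$. After replacing $T$ by an open subset for which this span is minimal, we may assume that it is the same space $\Lambda'$ for all $T^\circ$.

For $i = 0,\ldots,n$ in turn, choose $t_{i1},\ldots,t_{ic} \in T'$ such that $\lambda_{t_{i1}},\ldots,\lambda_{t_{ic}}$ span $\Lambda'$ and such that
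\begin{equation*}
F_i := f_{t_{i1}} \cdots f_{t_{ic}} \in H^0(N^c)
\end{equation*}
does not vanish identically on any component of $\{F_0 = \cdots = F_{i-1} = 0\}$. This is possible because the second requirement only restricts each $t_{ij}$ to a nonempty open subset of $T$. Then $F_0,\ldots,F_n$ have no common zero. Let $\Gamma$ be the union of all the $\Gamma_{t_{ij}}$, which has length at most $k'$. The functional $\lambda_{t_{ij}}$ kills $F_iH^0(\I_\Gamma \otimes LN^{-c})$. Hence $\Lambda'$ kills this space for every $i$. By Remark \ref{rmk:finite} these $n+1$ spaces span $H^0(\I_\Gamma \otimes L)$. So $\Lambda' \subset \langle \Gamma \rangle$, and therefore $\Lambda' \subset \Lambda_1$. This contradiction proves the claim.

Let $t$ be general, so that the claim holds and $f_t$ vanishes at no point of $Z$. Suppose that $\lambda \in \Lambda$ and $f_t\lambda \in \langle \Gamma \rangle$, where now $\Gamma$ is any subscheme of length at most $k$. Then $\lambda \in \langle Z \rangle$, and $f_t\lambda \in \langle Z \cap \Gamma \rangle$ by (\ref{eq:spans}). Multiplication by $f_t$ is an isomorphism $LN^{-1}|_Z \rightarrow L|_Z$ of $\O_Z$-modules. Hence $\lambda \in \langle Z \cap \Gamma \rangle \subset \langle \Gamma \rangle$.
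\end{proof}

\begin{proposition}\label{prop:gluing}
Suppose that $V$ separates $c+1$ points. Let $E \subset H^0(N)$ be a base point free subspace, and assume that $LN^{-a}$ is sufficiently ample. Then for every nonempty open subset $E^\circ \subset E \setminus \{0\}$,
\begin{equation*}
I_2(V) = \sum_{f \in E^\circ} \delta_f I_2(V:f).
\end{equation*}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:faithful} there is a nonempty symmetric open subset $\Omega \subset E^\circ \times E^\circ$ such that $f^2f'^2$ is faithful for all $(f,f') \in \Omega$. For such a pair, $V:f$, $V:f^2$, $V:ff'$ and $V:f^2f'^2$ have codimension $c$, and they are $2$-normal by Lemma \ref{lem:normal}. Call a tuple $f_0,\ldots,f_n \in E$ \textit{good} if the $f_i$ have no common zero and $(f_i,f_j) \in \Omega$ for $i \neq j$. A general tuple is good. Since $a \geq 2n+2$, Remark \ref{rmk:finite}.(2) applies to the squares $f_0^2,\ldots,f_n^2$ of a good tuple with $\mathcal{F}$ equal to $L$, $L^2$ or $L^2N^{-2}$.

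Let $\beta$ be a functional on $S^2V$ which kills $\delta_fI_2(V:f)$ for all $f \in E^\circ$. We must show that $\beta$ kills $I_2(V)$.
\smallskip

\noindent \textit{Step 1.} Fix a good tuple $f_0,\ldots,f_n$, and let $E'$ be the nonempty open set of those $f$ with $(f,f_i) \in \Omega$ for all $i$. Let $f \in E' \cup \{f_0,\ldots,f_n\}$. The multiplication map $S^2V_f \rightarrow f^2H^0(L^2N^{-2})$ is surjective with kernel $\delta_fI_2(V:f)$. So there is a functional $\mu_f$ on $f^2H^0(L^2N^{-2})$ such that
\begin{equation*}
\beta(u \cdot v) = \mu_f(uv) \quad \mbox{for all } u,v \in V_f.
\end{equation*}
If $f$ and $f'$ are two such sections and $(f,f') \in \Omega$, then $\mu_f$ and $\mu_{f'}$ agree on $f^2f'^2H^0(L^2N^{-4})$, because $V:ff'$ is $2$-normal. By Remark \ref{rmk:finite}.(2), the $\mu_{f_i}$ are therefore the restrictions of a single functional $\mu$ on $H^0(L^2)$. For $f \in E'$, the functionals $\mu$ and $\mu_f$ agree on
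\begin{equation*}
\sum_i f^2f_i^2H^0(L^2N^{-4}) = f^2H^0(L^2N^{-2}).
\end{equation*}
Subtracting the functional $u \cdot v \mapsto \mu(uv)$ does not change $\beta$ on $I_2(V)$. So we may assume that
\begin{equation}\label{eq:beta zero}
\beta(S^2V_f) = 0 \quad \mbox{for all } f \in E'.
\end{equation}
We will show that then $\beta = 0$.
\smallskip

\noindent \textit{Step 2.} Let $f \in E'$ and $w = f^2g \in V_{f^2}$. We claim that $\beta(v \cdot w) = 0$ for all $v \in V$.

Let $\dot{f} \in E$ and $u \in V:f$. Since $V + fH^0(LN^{-1}) = H^0(L)$, there is $\dot{u} \in H^0(LN^{-1})$ with $\dot{f}u + f\dot{u} \in V$. The scheme
\begin{equation*}
\{ (f',u_1,u_2) \in E' \times H^0(LN^{-1}) \times H^0(LN^{-1}) \mid f'u_1 \in V,\ f'u_2 \in V \}
\end{equation*}
is a vector bundle over $E'$, and the function $\beta((f'u_1) \cdot (f'u_2))$ vanishes on it by (\ref{eq:beta zero}). The vector $(\dot{f},\dot{u},-\dot{f}g)$ is tangent to it at the point $(f,u,fg)$, and the derivative of $f'u_2$ along this vector is zero. Differentiating the function, we obtain
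\begin{equation}\label{eq:derivative}
\beta\big( (\dot{f}u + f\dot{u}) \cdot w \big) = 0.
\end{equation}
Now the products of $E$ with $H^0(LN^{-1})$ span $H^0(L)$. Also $(V:f) + fH^0(LN^{-2}) = H^0(LN^{-1})$, because $V:f^2$ has codimension $c$. So the products $\dot{f}u$ with $\dot{f} \in E$ and $u \in V:f$ span $H^0(L)$ modulo $fH^0(LN^{-1})$. Hence $V$ is spanned by $V_f$ and the elements $\dot{f}u + f\dot{u}$. Since $w \in V_f$, the claim follows from (\ref{eq:beta zero}) and (\ref{eq:derivative}).
\smallskip

\noindent \textit{Step 3.} It remains to see that the spaces $V_{f^2}$ with $f \in E'$ span $V$. Choose a new good tuple $f_0,\ldots,f_n$, this time in $E'$. Any $v \in V$ can be written as $\sum_i f_i^2g_i$. For $i \geq 1$ we have $V + f_0^2f_i^2H^0(LN^{-4}) = H^0(L)$, so there is $g_i'$ such that
\begin{equation*}
v_i := f_i^2g_i - f_0^2f_i^2g_i' \in V_{f_i^2}.
\end{equation*}
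Then $v - v_1 - \cdots - v_n$ lies in $V$ and is a multiple of $f_0^2$. This completes the proof.
\end{proof}

\section{Construction of rank $3$ generators}

\noindent In this section we prove Theorem \ref{thm:main2}. We assume that $V \subset H^0(L)$ has codimension $c \geq 1$ and separates $\kappa$ points, and that $L = A^2B$. Note that $\kappa \geq c+2$. Let $s \in H^0(A)$ and $h \in H^0(B)$ be nonzero sections with $s^2h \in V$. We use the following notation:
\smallskip

$\bullet$ $U = V:sh \subset H^0(A)$;
\smallskip

$\bullet$ $q_\lambda(t) = \lambda(t^2h)$, a quadratic form on $U$ for each $\lambda \in \Lambda$;
\smallskip

$\bullet$ $Y(s,h) \subset U$, the affine scheme defined by all the $q_\lambda$.
\smallskip

\noindent Thus $Q(s,t,h) \in W_3(V)$ for every point $t$ of $Y(s,h)$.

\begin{proposition}\label{prop:identity}
If $Y(s,h)$ is reduced, then $\delta_{sh}I_2(V:sh) \subset W_3(V)$.
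\end{proposition}

\begin{proof}
By assumption the $q_\lambda$ are the only quadratic forms on $U$ which vanish at all points of $Y(s,h)$. Dually, the squares $t \cdot t$ of these points span the subspace of $S^2U$ killed by all the functionals $t \cdot t' \mapsto \lambda(tt'h)$. This subspace contains $I_2(U)$. So any $F \in I_2(U)$ can be written as $F = \sum_j a_j\, t_j \cdot t_j$ with $t_j \in Y(s,h)$. Then $\sum_j a_jt_j^2 = 0$ in $H^0(A^2)$, and hence
\begin{equation*}
\sum_j a_jQ(s,t_j,h) = (s^2h) \cdot \Big( h\sum_j a_jt_j^2 \Big) - \delta_{sh}(F) = -\delta_{sh}(F). \qedhere
\end{equation*}
\end{proof}

We will prove that $Y(s,h)$ is reduced by bounding its singular locus. The delicate singular points come from the elements of $\Lambda$ of small rank, and these are supported on one finite scheme.

\begin{notation and remarks}\label{nr:Z}
Let $L$ be sufficiently ample. Among the elements of $\Lambda$ of rank less than $4c$, choose a basis of their span. For each basis element $\lambda$, choose a subscheme of length $\rk(\lambda)$ whose span contains $\lambda$. Let $Z$ be the union of these subschemes; it may be empty. Its length is at most $k = 4c^2$, and by Definition and Remarks \ref{def:faithful}.(3) a faithful section vanishes at no point of $Z$.

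Put $R = H^0(\O_Z)$. A trivialization of $L|_Z$ identifies $\langle Z \rangle$ with the $R$-module $R^*$. Put
\begin{equation*}
\Lambda_0 = \Lambda \cap \langle Z \rangle \subset R^* \quad \mbox{and} \quad V_0 = V|_Z \subset R.
\end{equation*}
Then $\Lambda_0$ is the annihilator of $V_0$, and it contains every element of $\Lambda$ of rank less than $4c$. For a nonzero $\lambda \in \Lambda_0$, let $Z_\lambda \subset Z$ be defined by the ideal $\ann(\lambda)$, and let $n_\lambda$ be its length. Then $\langle Z_\lambda \rangle = R\lambda$, and $n_\lambda$ is the rank of the symmetric form $\lambda(uv)$ on $R$. We have $n_\lambda \geq \rk(\lambda) > \kappa$.
\end{notation and remarks}

\begin{lemma}\label{lem:Sard}
A general $x \in V_0$ has the following property. Let $t \in R$ satisfy $xt, xt^2 \in V_0$, and suppose that $t\gamma \in \Lambda_0$ for some nonzero $\gamma \in \Lambda_0$. Then $(t-\theta)\lambda = 0$ for some $\theta \in \K$ and some nonzero $\lambda \in \Lambda_0$.
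\end{lemma}

\begin{proof}
Stratify the algebraic set $\{ (x,t) \in V_0 \times R \mid xt, xt^2 \in V_0 \}$ by finitely many smooth locally closed subvarieties. By generic smoothness, a general $x \in V_0$ is a regular value of the projection from every stratum. For such $x$, and $t$ as in the statement, every $\dot{x} \in V_0$ lifts to a tangent vector $(\dot{x},\dot{t})$ at $(x,t)$. Thus
\begin{equation*}
\dot{x}t + x\dot{t} \in V_0 \quad \mbox{and} \quad \dot{x}t^2 + 2xt\dot{t} \in V_0.
\end{equation*}
If $\gamma$ and $t\gamma$ both lie in $\Lambda_0$, then
\begin{equation*}
0 = 2(t\gamma)(\dot{x}t + x\dot{t}) - \gamma(\dot{x}t^2 + 2xt\dot{t}) = (t^2\gamma)(\dot{x}).
\end{equation*}
Since $\dot{x} \in V_0$ is arbitrary, $t^2\gamma \in \Lambda_0$. Therefore the nonzero space $\{ \gamma \in \Lambda_0 \mid t\gamma \in \Lambda_0 \}$ is stable under multiplication by $t$, and we take for $\lambda$ an eigenvector.
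\end{proof}

\begin{lemma}\label{lem:codim}
The set
\begin{equation*}
\Delta = \{ v \in V_0 \mid v\lambda = 0 \mbox{ for some nonzero } \lambda \in \Lambda_0 \}
\end{equation*}
is empty or has codimension at least $c+2$ in $V_0$.
\end{lemma}

\begin{proof}
The equation $v\lambda = 0$ means that $v$ vanishes on $Z_\lambda$. Since $Z_\lambda$ contains a subscheme of length $c+2$, this imposes at least $c+2$ conditions on $v$. If $X$ is a smooth curve, then $Z$ has only finitely many subschemes, and we are done.

Now let $\kappa = \max\{2c,3\}$, so that $n_\lambda \geq 2c+1$ for all nonzero $\lambda \in \Lambda_0$. Let $\Pi$ be the projective space of lines in $\Lambda_0$, which has dimension at most $c-1$. We claim that the closed subset
\begin{equation*}
\Pi' = \{ [\lambda] \in \Pi \mid n_\lambda = 2c+1 \}
\end{equation*}
is empty or has dimension at most $c-2$. If $c=1$, then it is empty. If $c \geq 2$ and the claim fails, then $\Pi' = \Pi$ contains a line. Over this line the forms $\lambda(uv)$ give a symmetric map $R \otimes \O_{\P^1} \rightarrow R^* \otimes \O_{\P^1}(1)$ of constant rank $2c+1$. The quotient $\mathcal{E}$ of $R \otimes \O_{\P^1}$ by its kernel is a vector bundle with $\mathcal{E} \cong \mathcal{E}^*(1)$. So $2\deg\mathcal{E} = 2c+1$, which is absurd.

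For $e \geq 1$, let $\Delta_e$ be the set of $v \in V_0$ such that $\{ \lambda \in \Lambda_0 \mid v\lambda = 0 \}$ has dimension $e$. Consider
\begin{equation*}
J_e = \{ (v,[\lambda]) \in \Delta_e \times \Pi \mid v\lambda = 0 \}.
\end{equation*}
If $(v,[\lambda]) \in J_e$, then $v$ kills $\Lambda_0 \cap R\lambda$, so this space has dimension at most $e$. Vanishing on $Z_\lambda$ therefore imposes
\begin{equation*}
n_\lambda - \dim(\Lambda_0 \cap R\lambda) \geq n_\lambda - e
\end{equation*}
conditions on $V_0$. So the fibers of $J_e \rightarrow \Pi$ have dimension at most $\dim V_0 - (2c+1) + e$ over $\Pi'$, and at most $\dim V_0 - (2c+2) + e$ elsewhere. By the claim, $\dim J_e \leq \dim V_0 - c - 3 + e$. The fibers of $J_e \rightarrow \Delta_e$ have dimension $e-1$, and hence $\dim \Delta_e \leq \dim V_0 - c - 2$.
\end{proof}

\begin{proposition}\label{prop:reduced}
Let $A$ and $B$ be sufficiently ample, and let $s \in H^0(A)$ be such that $s^2$ is faithful for $V$. Then $E = V:s^2 \subset H^0(B)$ is base point free. Moreover, there is a nonempty open subset $E^\circ \subset E$ such that $Y(s,h)$ is reduced for every $h \in E^\circ$ for which $sh$ is faithful for $V$.
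\end{proposition}

\begin{proof}
The first assertion follows from Definition and Remarks \ref{def:faithful}.(1). Trivialize $A|_Z$ by $s$, trivialize $B|_Z$ in any way, and use the induced trivialization of $L|_Z$. Since $s^2$ is faithful, the annihilator of $E|_Z$ is $s^2\Lambda \cap \langle Z \rangle = s^2\Lambda_0$. Thus $h \mapsto h|_Z$ maps $E$ onto $V_0$. Let $E^\circ$ be the inverse image of the open set given by Lemma \ref{lem:Sard}.

Let $h \in E^\circ$ be such that $sh$ is faithful. Then $x = h|_Z$ is a unit of $R$, the space $U$ has codimension $c$ in $H^0(A)$, and the annihilator of $U|_Z$ is $x\Lambda_0$. So the linear map
\begin{equation*}
\psi : U \rightarrow V_0, \quad t \mapsto x\, t|_Z,
\end{equation*}
is surjective.

The scheme $Y = Y(s,h)$ is defined by $c$ equations. Let $\Sigma \subset Y$ be the set of points at which their differentials are linearly dependent. It is enough to prove that $\Sigma$ has codimension at least $c+1$ in $U$. Indeed, every component of $Y$ has codimension at most $c$. So $Y$ will be a generically smooth complete intersection, and hence reduced.

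Let $t \in \Sigma$. Then there is a nonzero $\gamma \in \Lambda$ with
\begin{equation}\label{eq:singular}
\gamma(tuh) = 0 \quad \mbox{for all } u \in U.
\end{equation}

\noindent \textit{Case 1: $\rk(\gamma) \geq 4c$.} Since $h$ is faithful, $\rk(h\gamma) \geq 4c$. By Lemma \ref{lem:low rank} the form $\gamma(uvh)$ on $H^0(A)$ has rank at least $4c$, so its restriction $q_\gamma$ to $U$ has rank at least $2c$. By (\ref{eq:singular}), $t$ lies in the kernel of $q_\gamma$. The kernels of those $q_\gamma$ which have rank at least $2c$ sweep out a set of codimension at least $2c - (c-1) = c+1$ in $U$.
\smallskip

\noindent \textit{Case 2: $\rk(\gamma) < 4c$.} Then $\gamma \in \Lambda_0$. The annihilator of $U$ is $sh\Lambda$, so (\ref{eq:singular}) says that $th\gamma = sh\gamma'$ for some $\gamma' \in \Lambda$. The left hand side lies in $\langle Z \rangle$ and $sh$ is faithful, so $\gamma' \in \Lambda_0$. Write $\bar{t} = t|_Z$. Cancelling the unit $x$, we get $\bar{t}\gamma = \gamma' \in \Lambda_0$. Also $x\bar{t}$ and $x\bar{t}^2$ lie in $V_0$, since $t \in Y$. By Lemma \ref{lem:Sard}, $x(\bar{t} - \theta) \in \Delta$ for some $\theta \in \K$. Hence
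\begin{equation*}
t \in \psi^{-1}(\K x + \Delta).
\end{equation*}
By Lemma \ref{lem:codim} and the surjectivity of $\psi$, this set has codimension at least $c+1$ in $U$.
\end{proof}

It remains to choose the decomposition of $L$ and to combine these results.\\

\noindent {\bf Proof of Theorem \ref{thm:main2}.} By Proposition \ref{prop:quadrics} it suffices to show that $I_2(V) \subset W_3(V)$. Recall that $a = 4(n+1)c$, and put $j = a(a+1)+1$ and $\nu = 2j+a$.

The group $N^1(X)$ of line bundles modulo numerical equivalence is finitely generated. So there are finitely many ample line bundles which represent all classes of $N^1(X)/\nu N^1(X)$. Write
\begin{equation*}
L = N^\nu D,
\end{equation*}
where $D$ is numerically equivalent to one of them. If $L$ is sufficiently ample, then $N$ is sufficiently ample and $ND^{-1}$ is nef. Put
\begin{equation*}
A = N^j \quad \mbox{and} \quad B = N^aD.
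\end{equation*}
Then $L = A^2B$, and the bundles $A$, $B$ and $AB^{-a} = N(ND^{-1})^a$ are sufficiently ample. We prove the following statement by descending induction on $i = j,\ldots,0$.
\smallskip

\begin{enumerate}
\item[$(*_i)$] If $s \in H^0(N^i)$ and $s^2$ is faithful for $V$, then $\delta_sI_2(V:s) \subset W_3(V)$.
\end{enumerate}
\smallskip

\noindent The theorem is the case $i=0$, $s=1$. In $(*_i)$, both $V:s$ and $V:s^2$ have codimension $c$ and separate $c+1$ points.

Let $i=j$. Then $V:s \subset H^0(AB)$, and $E = V:s^2 \subset H^0(B)$ is base point free. By Proposition \ref{prop:faithful}, a general $h \in E$ is faithful for $V:s$, and then $sh$ is faithful for $V$. By Proposition \ref{prop:reduced}, there is therefore a nonempty open subset $E^\circ \subset E \setminus \{0\}$ such that $Y(s,h)$ is reduced for all $h \in E^\circ$. Now Proposition \ref{prop:gluing}, applied to $V:s$, and Proposition \ref{prop:identity} give
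\begin{equation*}
\delta_sI_2(V:s) = \sum_{h \in E^\circ} \delta_{sh}I_2(V:sh) \subset W_3(V).
\end{equation*}

Let $i<j$. The bundle $LN^{-2i-a} = N^{2(j-i)}D$ is sufficiently ample, and $H^0(N)$ is base point free. By Proposition \ref{prop:faithful} there is a nonempty open subset $E^\circ \subset H^0(N)$ such that $f^2$ is faithful for $V:s^2$ for all $f \in E^\circ$. For these $f$, the section $(sf)^2$ is faithful for $V$. Proposition \ref{prop:gluing}, applied to $V:s$, and $(*_{i+1})$ give
\begin{equation*}
\delta_sI_2(V:s) = \sum_{f \in E^\circ} \delta_{sf}I_2(V:sf) \subset W_3(V).
\end{equation*}
This completes the proof. \qed \\

\noindent {\bf Proof of Corollary \ref{cor:point}.} Condition $(iii)$ says that $V$ separates $3$ points. So it implies $(i)$ by Theorem \ref{thm:main2}, and clearly $(i)$ implies $(ii)$. A line which contains a subscheme of $X$ of length $3$ lies on every quadric through $X$. Since $L$ is sufficiently ample, $X$ contains no line. Hence $(ii)$ implies $(iii)$. \qed

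\section{Examples}

\noindent The two examples in this section prove the two parts of Theorem \ref{thm:main3}. In both of them $L$ is sufficiently ample.

\begin{example}\label{ex:curve}
Let $X$ be any projective variety. Choose a set $Z$ of $2c+1$ distinct points $P_i \in X$, a trivialization of $L|_Z$, and $2c+1$ distinct scalars $\theta_i$. Let $V$ be the space of all $u \in H^0(L)$ for which there is a polynomial $F$ in one variable, of degree at most $c$, with
\begin{equation*}
u(P_i) = F(\theta_i) \quad \mbox{for all } i.
\end{equation*}
Then $V$ has codimension $c$ and $\Lambda \subset \langle Z \rangle$. Any $c+1$ of the points $P_i$ impose independent conditions on $V$. By (\ref{eq:spans}), every nonzero element of $\Lambda$ therefore has rank at least $c+2$. So $V$ separates $c+1$ points.

In $\P(V)$ the $2c+1$ points $P_i$ lie on a rational normal curve of degree $c$, and hence every quadric through $X$ contains this curve. But $L$ has degree greater than $c$ on every curve in $X$. Thus $I(X,V)$ is not generated by quadrics.
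\end{example}

\begin{example}\label{ex:skew}
Let $c \geq 2$ and let $X$ be smooth of dimension $n \geq \binom{c+1}{2}$. Let $\mathfrak{m}$ be the ideal sheaf of a point $P \in X$, and put $T = \mathfrak{m}/\mathfrak{m}^2$. Local coordinates and a local trivialization of $L$ allow us to write the $2$-jet of a section $u$ at $P$ as
\begin{equation*}
u_0 + u_1 + u_2 \in \K \oplus T \oplus S^2T = \O_X/\mathfrak{m}^3.
\end{equation*}
Choose independent linear forms $y_1,\ldots,y_c$ and $w_{ij}$, $1 \leq i<j \leq c$, on $T$. Put $w_{ji} = -w_{ij}$ and $w_{ii} = 0$. Consider the quadratic forms
\begin{equation*}
q_1 = y_1^2 + \sum_j w_{1j}y_j \quad \mbox{and} \quad q_i = \sum_j w_{ij}y_j \quad (2 \leq i \leq c)
\end{equation*}
on $T$, which we also regard as functionals on $S^2T$. By skew-symmetry,
\begin{equation}\label{eq:cube}
y_1q_1 + \cdots + y_cq_c = y_1^3.
\end{equation}
For a nonzero $\alpha \in \K^c$ we have
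\begin{equation*}
q_\alpha := \sum_i \alpha_iq_i = \alpha_1y_1^2 + \sum_{i<j} w_{ij}(\alpha_iy_j - \alpha_jy_i).
\end{equation*}
The forms $\alpha_iy_j - \alpha_jy_i$ span a space of dimension $c-1$, so $q_\alpha$ has rank at least $2c-2$. In particular
\begin{equation*}
V = \{ u \in H^0(L) \mid q_1(u_2) = \cdots = q_c(u_2) = 0 \}
\end{equation*}
has codimension $c$. Define a functional $\beta$ on $S^2V$ by $\beta(u \cdot v) = y_1(u_1)y_1(v_1)$. We verify three facts.
\smallskip

\noindent $(i)$ \textit{$V$ separates $2c-1$ points.} Let $\lambda(u) = q_\alpha(u_2)$ with $\alpha \neq 0$. The symmetric form
\begin{equation*}
\lambda(uv) = u_0q_\alpha(v_2) + v_0q_\alpha(u_2) + q_\alpha(u_1v_1)
\end{equation*}
on $\O_X/\mathfrak{m}^3$ has rank at least $2 + (2c-2) = 2c$. By (\ref{eq:spans}), $\rk(\lambda) \geq 2c$.
\smallskip

\noindent $(ii)$ \textit{$\beta$ vanishes on $W_3(V)$.} Since $X$ is locally factorial, \cite[Proposition 3.1]{PaRank3} shows that every rank $3$ quadric in $I_2(H^0(L))$ is of the form $Q(s,t,h)$ for some decomposition $L = A^2B$. If such a quadric lies in $S^2V$, then $s^2h$, $sth$ and $t^2h$ lie in $V$. A change of basis of the pencil $\langle s,t \rangle$ only rescales $Q(s,t,h)$, so we may assume that $t(P) = 0$. In compatible local trivializations,
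\begin{equation*}
(t^2h)_1 = 0, \quad (t^2h)_2 = h_0t_1^2 \quad \mbox{and} \quad (sth)_1 = s_0h_0t_1.
\end{equation*}
Hence $\beta(Q(s,t,h)) = -(s_0h_0\,y_1(t_1))^2$. If $h_0 \neq 0$, then $t^2h \in V$ gives $q_i(t_1) = 0$ for all $i$, and so $y_1(t_1) = 0$ by (\ref{eq:cube}). Thus $\beta(Q(s,t,h)) = 0$ in all cases.
\smallskip

\noindent $(iii)$ \textit{$\beta$ does not vanish on $I_2(V)$.} The form $y_1^2$ has rank $1$, so it is not a linear combination of the $q_i$. Hence there is $\sigma = \sum_j \tau_j^2 \in S^2T$ which is killed by every $q_i$ and satisfies $\sum_j y_1(\tau_j)^2 \neq 0$. Choose sections $u^{(j)}$, $v$ and $v'$ of $L$ with $2$-jets $\tau_j$, $1$ and $\sigma$, respectively. They all lie in $V$, and
\begin{equation*}
F = \sum_j u^{(j)} \cdot u^{(j)} - v \cdot v' \in S^2V
\end{equation*}
maps into $H^0(\mathfrak{m}^3 \otimes L^2)$. By Lemma \ref{lem:uniform} we have $H^1(M_V \otimes \mathfrak{m}^3 \otimes L) = 0$. So there is $F' \in V \cdot H^0(\mathfrak{m}^3 \otimes L) \subset S^2V$ with the same image as $F$. Then $F - F' \in I_2(V)$ and $\beta(F-F') = \sum_j y_1(\tau_j)^2 \neq 0$.
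\smallskip

By $(ii)$ and $(iii)$, property $\QR(3)$ fails for $X \subset \P(V)$. If $c \geq 3$, then $2c-1 \geq c+2$, and $I(X,V)$ is generated by quadrics by $(i)$ and Proposition \ref{prop:quadrics}. In particular, the equivalence of $(i)$ and $(ii)$ in Corollary \ref{cor:point} does not extend to projections from a plane.
\end{example}

\end{document}
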